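\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\eps}{\epsilon}
\renewcommand{\O}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\J}{\mathcal J}
\newcommand{\mm}{\mathfrak m}
\newcommand{\tp}{\widetilde p}
\newcommand{\tq}{\widetilde q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}

\title{Bohr--Sommerfeld quantization for non-selfadjoint perturbations of chaotic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study non-selfadjoint perturbations of strength $\eps$ of analytic semiclassical operators, without assuming the classical flow to be periodic or integrable. When the largest trajectory average of the perturbation is attained non-degenerately on hyperbolic closed trajectories, we determine all eigenvalues up to the depth $\eps/(C|\log\eps|)$ below the edge of the spectral band. In dimension 2, $\eps$ may be independent of $h$, and a positive proportion of the eigenvalues then obey a Bohr--Sommerfeld rule. In higher dimensions we assume $\eps\le h^{\delta_0}$ and a non-resonance condition. The dynamical hypothesis holds for a $C^1$ open and dense set of perturbations of every Anosov flow. An example shows that the logarithm cannot be removed.
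\end{abstract}

\section{Introduction}

Melin and Sj\"ostrand \cite{MeSj} discovered that an analytic non-selfadjoint operator in dimension 2 can have all its eigenvalues in an $h$-independent domain given by a Bohr--Sommerfeld rule. Motivated by damped waves and resonances, Hitrik and Sj\"ostrand \cite{HiSj1} began a systematic study of perturbations $P+i\eps Q$ of selfadjoint operators. They first treated periodic flows, and later Diophantine and rational tori \cite{HiSjVu,HiSj2}. In all these works the relevant part of the classical motion is regular.

For chaotic flows, the results known to us concern the location and the number of eigenvalues, mainly when $\eps\sim h$. The rescaled imaginary parts lie between the extreme trajectory averages of the perturbation \cite{Le}, and most of them are close to its mean value \cite{Sj4}. There are spectral gaps under pressure conditions \cite{Sc,No}. Anantharaman \cite{An} bounded the number of eigenvalues away from the mean, and obtained an existence result on arithmetic surfaces.

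We show here that individual eigenvalues can be computed for chaotic systems too, when $\eps$ is somewhat larger than $h$. Near the edge of the band they form lattices. These come from complex invariant tori, which exist even when the real flow has none.

Let $M$ be a compact real-analytic manifold of dimension $n=d+1\ge2$. Let $P_\eps$ be an $h$-differential operator of order $m>0$ whose coefficients are analytic on $M$ and polynomial in $\eps,h$. We assume that its semiclassical principal symbol satisfies
\begin{equation}\label{symb}
p_\eps(y,\eta)=p+i\eps q+\O(\eps^2\langle\eta\rangle^m),\qquad p\ge\langle\eta\rangle^m/C\ \text{ for }|\eta|\ge C,
\end{equation}
where $p,q$ are real and $dp\neq0$ on $\Sigma=p^{-1}(0)$. Our dynamical hypothesis is:

\medskip\noindent
{\bf (H)} There are a union $\Gamma=\gamma_1\cup\dots\cup\gamma_r\subset\Sigma$ of hyperbolic closed $H_p$-trajectories, a real $G\in C^\infty(\Sigma)$ and constants $F_0$, $C>0$ such that
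\[
q-H_pG\le F_0-\dist(\cdot,\Gamma)^2/C\quad\text{on }\Sigma,\qquad\text{with equality on }\Gamma .
\]

\noindent
Thus $F_0$ is the largest trajectory average of $q$. Nothing is assumed about the flow away from $\Gamma$. Each $\gamma_s$ continues to a closed trajectory in $p^{-1}(E)$ for small $E$. Let $F_s(E)$ be the mean of $q$ along it, and put $F=\max_sF_s$.

Let $T_s$ and $S_s$ be the primitive period and the action of $\gamma_s$. We write its expanding multipliers as $(-1)^{\nu_{s,l}}e^{T_s\lambda_{s,l}}$, $1\le l\le d$. Here $\nu_{s,l}=1$ for the negative multipliers and $\nu_{s,l}=0$ otherwise, and each family $(\lambda_{s,l})_l$ is stable under complex conjugation. We consider two cases.

\smallskip\noindent
I) $n=2$ and $h|\log h|^3\le\eps\le\eps_0$, with $\eps_0>0$ small and fixed. We put $b_0=1$.

\smallskip\noindent
II) $n\ge3$ and $h|\log h|^3\le\eps\le h^{\delta_0}$, with $0<\delta_0<1$ fixed, and
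\begin{equation}\label{nonres}
\sum_lk_l(T_s\lambda_{s,l}+i\pi\nu_{s,l})\notin2\pi i\Z,\qquad 0\neq k\in\Z^d,\ 1\le s\le r .
\end{equation}
We put $b_0=h^{\delta_0/3}$.

\smallskip
The main results are Theorems \ref{main2} and \ref{mainn}. They say that, for some $c>0$, the eigenvalues of $P_\eps$ in
\begin{equation}\label{W}
W_c=\Big\{z;\ |\Re z|<cb_0,\ \ \eps F(\Re z)-\frac{c\eps}{|\log\eps|}<\Im z<1\Big\}
\end{equation}
are given, to arbitrary order in $h$, by
\begin{equation}\label{BS}
z_{s,k,j}=K_s\Big(h\big(k+\tfrac12\nu_s\cdot j\big)-\frac{S_s}{2\pi},\ \frac hi\big(j+\tfrac12\big),\ \eps;\,h\Big),\qquad k\in\Z,\ j\in\N^d .
\end{equation}
Here $K_s$ is the quantum Birkhoff normal form of $P_\eps$ at $\gamma_s$. In case I with $\eps$ fixed, $W_c$ is independent of $h$ and contains $\asymp h^{-2}$ eigenvalues.

Hypothesis (H) holds for a $C^1$ open and dense set of $q$ whenever the flow is Anosov. It also holds for the twisted Laplacian, for a $C^2$ dense set of metrics on any surface with $H^1(M,\mathbf R)\ne0$. These two statements use the preprints \cite{HLMXZ,Co}; the main theorems do not. We also obtain the least damped eigenfrequencies of a strongly damped wave equation in a large frequency range. We do not treat the interior of the band, nor the regime $\eps=\O(h)$.

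The local problem near $\gamma_s$ is that of the resonances generated by a closed hyperbolic trajectory, solved by G\'erard and Sj\"ostrand \cite{GeSj} and Sj\"ostrand \cite{Sj5}. From these works and from Kaidi and Kerdelhu\'e \cite{KaKe} we take the normal forms, the large complex rotation near the trajectory, and the use of a norm built from two FBI transforms. In the scattering problem, the trajectory is the whole trapped set and there is a global escape function. Here the neighboring trajectories come back, and no such function exists.

Our substitute is a weight that behaves like $a\log(1+x^2/a)$ in the unstable direction $x$. It performs the full complex rotation where $x^2\le a$. Cutting it off costs $a|\log a|$, and this is paid for by the extra damping, of size $\eps$, that (H) provides away from $\Gamma$. Hence $a\sim\eps/|\log\eps|$. Logarithmic escape functions at scales close to $h$ are known from \cite{SjZw,Ch}, and the effect of homoclinic returns on resonances is studied in \cite{BFRZ}.

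The paper is arranged as follows.

\smallskip\noindent
In section \ref{sNF} we construct the normal forms and the quasi-eigenvalues.

\noindent
In section \ref{sW} we construct the weights.

\noindent
In section \ref{sG} we treat the global problem and obtain the main theorems.

\noindent
In section \ref{sA} we verify (H) in several situations and discuss damped waves.

\noindent
In section \ref{sE} we show that the depth in (\ref{W}) has the optimal order under (H).

\noindent
The appendix states the standard facts about FBI transforms that we use.

\section{Normal forms and quasi-eigenvalues near a hyperbolic trajectory}\label{sNF}

We fix $\gamma=\gamma_s$ and mostly drop the index $s$. The multipliers are simple in both cases. In a suitable basis, the linearized Poincar\'e map on the unstable space is therefore $\sigma e^{TA}$. Here $\sigma={\rm diag}((-1)^{\nu_l})$, and $A$ is a real normal matrix commuting with $\sigma$, with $A+A^t>0$. Choose a unitary $U$ commuting with $\sigma$ such that $UAU^{-1}={\rm diag}(\lambda_l)$, and put
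\[
I_l=(Ux)_l(\overline U\xi)_l,\qquad J=(\tau,I),\qquad\omega=2\pi/T .
\]
The model phase space is the quotient of $T^*(\mathbf R_t\times\mathbf R^d_x)$ by $(t,\tau,x,\xi)\mapsto(t+2\pi,\tau,\sigma x,\sigma\xi)$. By Floquet theory, it provides real-analytic symplectic coordinates near $\gamma=\{\tau=x=\xi=0\}$ in which
\begin{equation}\label{floq}
p=\omega\tau+Ax\cdot\xi+\O\big(\tau^2+|\tau||(x,\xi)|+|(x,\xi)|^3\big).
\end{equation}
In case II we fix a large integer $L$, and $\equiv$ means equality modulo $\O(|(\tau,x,\xi,\eps)|^L)$. In case I, $\equiv$ means equality.

\begin{prop}\label{cl}
There is a holomorphic canonical transformation $\kappa_\eps$ from a complex neighborhood of $\{\tau=x=\xi=0\}$ to one of $\gamma$, holomorphic in $\eps$ near $0$ and real for $\eps=0$, such that $\kappa_\eps^*(\eta\,dy)-\tau\,dt-\xi\,dx$ has the period $S$ and
\begin{equation}\label{nf}
\tp_\eps:=p_\eps\circ\kappa_\eps=f_\eps(\tau)+B_\eps(t,\tau,x,\xi)x\cdot\xi\equiv K_0(J,\eps).
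\end{equation}
Here $f_0(\tau)=\omega\tau+\O(\tau^2)$ and $B_0(t,0,0,0)=A$. Moreover, for every holomorphic $g$ on a suitable fixed neighborhood, there are holomorphic functions $\chi$ and $[g]=[g](J,\eps)$ there with $H_{\tp_\eps}\chi\equiv g-[g]$.
\end{prop}

\begin{proof}
{\it Case I.} This is a version of Moser's theorem \cite{Mo}. Replace $p_\eps$ by $\mu^{-2}p_\eps(t,\mu^2\tau,\mu x,\mu\xi)$. It becomes $N+R$ with $N=\omega\tau+\lambda x\xi$ and $R=\O(\mu+|\eps|\mu^{-2})$ on $D_\varrho=\{|\Im t|,|\tau|,|x|,|\xi|<\varrho\}$, for some fixed $\varrho$.

Write $g=\sum g_{kl}$, $k\in\frac12\Z$, $l\in\Z$, where $g_{kl}$ is multiplied by $e^{i(k\alpha+l\beta)}$ under $(t,x,\xi)\mapsto(t+\alpha,e^{i\beta}x,e^{-i\beta}\xi)$. Then $[g]=g_{00}$ is a function of $(\tau,x\xi)$, and
\[
\sup_{D_{\varrho-\vartheta}}|g_{kl}|\le e^{-\vartheta(|k|+|l|)/C}\sup_{D_\varrho}|g| .
\]
If $N=N(\tau,x\xi)$ has gradient close to $(\omega,\lambda)$, then $H_N$ multiplies $g_{kl}$ by $ik\partial_\tau N+l\partial_IN$. This has modulus $\ge(|k|+|l|)/C$, because $\omega$ and $\lambda$ are real and non-zero. So $H_N\chi=g-[g]$ has a holomorphic solution on $D_\varrho$, of size $\O(\vartheta^{-2})\sup|g|$ on $D_{\varrho-\vartheta}$.

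Taking $g=R$, we get $(N+R)\circ\exp H_\chi=N+[R]+R'$, with $R'=\O(\vartheta^{-C}\sup|R|^2)$ on $D_{\varrho-3\vartheta}$. Iterate with $\vartheta=2^{-i}\varrho/20$ at step $i$. The scheme converges if $\mu$ and then $|\eps|$ are small. Each step is exact symplectic and holomorphic in $\eps$. For $\eps=0$ each step is real and preserves the form (\ref{floq}).

{\it Case II.} For small complex $(E,\eps)$, the Poincar\'e map on $p_\eps=E$ is holomorphic and has a hyperbolic fixed point. The corresponding trajectory has Lagrangian unstable and stable manifolds, holomorphic in $(E,\eps)$. Write its action as $S+2\pi\tau'$. Since $T\neq0$, we may use $\tau'$ as a parameter, with $E=f_\eps(\tau')$.

The unstable manifold is the graph of $d_{t,x}(\tau't+\phi(t,x,\tau'))$, with $\phi$ single-valued. The generating function $\tau't+x\cdot\xi'+\phi$ gives new coordinates in which it is $\{\tau=\tau',\ \xi=0\}$. In these coordinates the stable manifold is $\tau=\tau'+\partial_t\widetilde\phi$, $x=-\partial_\xi\widetilde\phi$, where $\widetilde\phi(t,\xi,\tau')$ is single-valued and vanishes for $\xi=0$. The generating function $\tau't-x'\cdot\xi+\widetilde\phi$ straightens it and preserves the unstable manifold. Now $p_\eps-f_\eps(\tau)$ vanishes for $x=0$ and for $\xi=0$, which gives the first equality in (\ref{nf}). For $\tau'=\eps=0$, both $\phi$ and $\widetilde\phi$ vanish to third order, so $B_0(t,0,0,0)=A$.

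The Hamilton field of $\omega\tau+Ax\cdot\xi$ multiplies $e^{ikt}(Ux)^\alpha(\overline U\xi)^\beta$ by $ik\omega+\lambda\cdot(\alpha-\beta)$. By (\ref{nonres}), for single-valued monomials this vanishes only if $k=0$ and $\alpha=\beta$. Induction on the degree in $(\tau,x,\xi,\eps)$ gives the Birkhoff normal form and the last assertion. The generators in the Birkhoff reduction lie in the ideal of the products $x_i\xi_l$, so their flows preserve the first equality in (\ref{nf}).
\end{proof}

We pass to the Bargmann variables $w=(w_0,w')=(t-i\tau,x-i\xi)$, with dual variable $\zeta=(\tau,\xi)$. We identify $w$ with the real point $\rho=(t,\tau,x,\xi)$. Let $\Phi_0=(\tau^2+\xi^2)/2$. For a real weight $\Psi=\Phi_0+\psi$, the manifold $\Lambda_\Psi:\zeta=\frac2i\partial_w\Psi$ consists of the points
\begin{equation}\label{rhoPsi}
\rho_\Psi=\rho+\nabla\psi(\rho)+iH_\psi(\rho).
\end{equation}
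The FBI transform $\U$ associated to $\kappa_\eps$ (see the appendix) produces holomorphic functions with
\begin{equation}\label{per}
v(w_0+2\pi,\sigma w')=e^{-iS/h}v(w).
\end{equation}
It intertwines $P_\eps$ with $\Op(\widetilde P)$, where $\widetilde P=\tp_\eps+\O(h)$ is a holomorphic Weyl symbol.

Let $\widehat J$ be the commuting Weyl quantizations of the components of $J$. For a polynomial $K$, the symbol $K_\#$ of $K(\widehat J)$ is $K(J)$ plus a series in $h^2$. Its coefficients are functions of $J$, obtained from $K$ by differential operators. This defines $K_\#$ modulo $\O(h^\infty)$ for holomorphic $K$, and $K\mapsto K_\#$ takes products to Moyal products.

Suppose that $\widetilde P\equiv K_\#+h^kg+\O(h^{k+1})$, $k\ge1$. Conjugation by $\Op(\exp(h^{k-1}\chi))$ replaces $g$ by $g-iH_{\tp_\eps}\chi$, which we can make $\equiv[g]$. In case I we sum the resulting series by Borel's lemma. In case II we stop after finitely many steps, giving $h$ the degree 2. Including the conjugation in $\U$, we get
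\begin{equation}\label{qnf}
\widetilde P=K_\#+R,\qquad K(J,\eps;h)\sim K_0+hK_1+\cdots .
\end{equation}
Here $R=\O(h^\infty)$ in case I, and $R=\O((|(\tau,x,\xi,\eps)|+h^{1/2})^L)$ in case II. The Maslov index is contained in $K_1$.

The operators $\widehat J$ are normal for the weight
\[
\Psi_q=\tau^2/2+x^2/2+\xi^2/6 .
\]
Indeed $\widehat x=w'+h\partial_{w'}$, and an integration by parts shows that $\widehat x^*=2h\partial_{w'}$ on holomorphic functions in $L^2(e^{-2\Psi_q/h})$. So the components of $U\widehat x$ are creation operators with vacuum $1$. Put
\[
e_j=C h^{-d/2}\frac{(U\widehat x)^j1}{\sqrt{(2h)^{|j|}j!}},\qquad
E_{k,j}=Ch^{-1/4}e^{(i\tau_{k,j}w_0-\tau_{k,j}^2/2)/h}e_j(w'),
\]
where $\tau_{k,j}=h(k+\frac12\nu\cdot j)-S/2\pi$. With suitable constants, the $E_{k,j}$ form an orthonormal basis of the entire functions satisfying (\ref{per}). They are joint eigenfunctions of $\widehat J$, with eigenvalues
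\[
J_{k,j}=\big(\tau_{k,j},-ih(j+\tfrac12)\big).
\]
The quasi-eigenvalues (\ref{BS}) are $K(J_{k,j},\eps;h)$. We only use indices for which $J_{k,j}$ lies in a small fixed neighborhood of $0$.

If $Z$ is a standard Gaussian vector, $(U\widehat x)^j1$ is the expectation of $(U(w'+\sqrt hZ))^j$. Using $|y^j|/\sqrt{j!}\le\varrho^{-|j|}e^{\varrho^2|y|^2/2}$ and computing the Gaussian integral, we find, for $0<\varrho\le5/4$,
\begin{equation}\label{herm}
|E_{k,j}(w)|e^{-\tau^2/2h}\le Ch^{-n}\varrho^{-|j|}\exp\frac{2\varrho^2|w'|^2-(\tau-\tau_{k,j})^2/2}{h}.
\end{equation}

\section{Reduction by averaging and a logarithmic weight}\label{sW}

We first adapt the function $G$ in (H) to the normal form. In the model coordinates we write $p$ for $\tp_0$. Since the period in Proposition \ref{cl} is independent of $\eps$, we have $\kappa_\eps=\kappa_0\circ(1+\eps H_\chi+\O(\eps^2))$ with $\chi$ single-valued. Put $g_0=\Im\chi$. On the real domain,
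\begin{equation}\label{tq}
\tq:=\Im\partial_\eps\tp_\eps|_{\eps=0}=q\circ\kappa_0-H_pg_0=F_s(f_0(\tau))+\O(|x||\xi|).
\end{equation}
The last equality follows from (\ref{nf}), by averaging over the closed trajectories $x=\xi=0$.

On $\Sigma$, put $g=G\circ\kappa_0-g_0$. By (H) and (\ref{tq}), $H_pg=\O(|w'|^2)$. Hence $g$ is constant on $\gamma$, and by hyperbolicity its transversal differential vanishes there. We absorb the constant into $g_0$. On the unstable manifold $\tau=\xi=0$ we have $H_pg\ge|x|^2/C$, which we integrate backward along the flow.

View $g$ as a function of $(t,x,\xi)$ and extend it independently of $\tau$. Then $\tq-H_pg-F_s(p)$ vanishes to second order on $w'=0$, and its transversal Hessian is negative definite along $\gamma$. So near $\gamma$,
\begin{equation}\label{g}
g=\O(|w'|^2),\qquad g(t,x,0)\ge|x|^2/C,\qquad\tq-H_pg\le F_s(p)-|w'|^2/C .
\end{equation}
Extend $G$ to a function in $C_0^\infty(T^*M)$ which equals $(g+g_0)\circ\kappa_0^{-1}$ near each $\gamma_s$.

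Put $\Psi_0=\Phi_0+\eps g$ and $\Omega_\varrho=\{|(\tau,w')|<\varrho\}$. The manifold $\kappa_\eps(\Lambda_{\Psi_0})$ is an exact IR-manifold, that is, $\Im(\eta\,dy)$ is exact on it. Its generating function over $T^*M$ is $\eps G+\O(\eps^2)$. Cutting off the $\O(\eps^2)$ term, we get a global exact IR-manifold $\Lambda$, equal to $\kappa_\eps(\Lambda_{\Psi_0})$ near each $\gamma_s$. On bounded parts of $\Lambda$,
\begin{equation}\label{Lam}
p_\eps=p+\O(\eps),\qquad\Im p_\eps=\eps(q-H_pG)+\O(\eps^2).
\end{equation}
Fix a small $\delta>0$. For $\varrho\le8\delta$, let $O_\varrho\subset\Lambda$ be the union of the images of the $r$ copies of $\Omega_\varrho$.

We now introduce the second weight. Let
\[
a=a_0\eps/|\log\eps| .
\]
The constant $a_0>0$ is chosen small after $\delta$. We then choose $c$ in (\ref{W}), then $\eps_0$, and finally we take $h$ small. Notice that
\begin{equation}\label{a}
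a|\log a|\le2a_0\eps,\qquad\eps^2+h\ll a,\qquad e^{-a/Ch}=\O(h^\infty).
\end{equation}

Let $\theta$ be smooth, increasing and concave, with $\theta(u)=u$ on $[0,1]$ and $\theta'(u)=1/u$ for $u\ge2$. Let $\chi\in C_0^\infty(]-1,1[;[0,1])$ equal 1 on $[-\frac12,\frac12]$. Let $\chi_0(\tau,w')\in C_0^\infty(\Omega_{2\delta};[0,1])$ equal 1 on $\Omega_\delta$. Define
\begin{equation}\label{Psi}
\varphi=\frac a2\,\theta\Big(\frac{x^2}a\Big)-\frac a3\,\theta\Big(\frac{\xi^2}a\Big),\qquad
\Psi=\Psi_0+\chi_0\Big(\varphi-\eps\chi\Big(\frac{|w'|^2}{2a}\Big)g\Big).
\end{equation}
Then $\Psi=\Psi_0$ outside $\Omega_{2\delta}$, and $\Psi=\Psi_q$ when $|\tau|\le\delta/2$, $|w'|^2\le a$. Moreover,
\begin{equation}\label{Psib}
\Psi-\Psi_0=\O(a|\log a|),\qquad\nabla(\Psi-\Psi_0)=\O(\sqrt a),\qquad\nabla^2\Psi=\O(1).
\end{equation}

\begin{prop}\label{pt}
Let $z\in W_c$, $\ell=c\eps/|\log\eps|$ and $\mm=\min(|w'|^2,a)$. On $\Omega_{6\delta}$, the function $\pi=\tp_\eps(\rho_\Psi)$ satisfies
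\begin{equation}\label{in}
-\Im(\pi-z)+C|\pi-z|^2\ge\mm/C-\ell-C\eps^2 .
\end{equation}
On $\Lambda\setminus O_{2\delta}$ we have
\begin{equation}\label{out}
-\Im(p_\eps-z)+C|p_\eps-z|^2\ge\eps/C .
\end{equation}
\end{prop}

\begin{proof}
Consider first $\Omega_\delta$. Put $\alpha=\theta'(x^2/a)$ and $\beta=\frac23\theta'(\xi^2/a)$, so that $\alpha x^2+\beta\xi^2\asymp\mm$. By (\ref{rhoPsi}), the point $\rho'$ associated to the weight $\Phi_0+\varphi$ is $(t,\tau,X,\Xi)$, where
\[
X=(1+\alpha)x-i\beta\xi,\qquad\Xi=(1-\beta)\xi-i\alpha x .
\]
Thus $|\rho'-\rho|=\O(\sqrt\mm)$ and
\[
\Im(X_l\Xi_k)=-\alpha(1+\alpha)x_lx_k-\beta(1-\beta)\xi_l\xi_k,\qquad\Re(X_l\Xi_k)=\O(|x||\xi|).
\]
At $\rho'$ we have $\Re B_0=A+\O(\delta)$ and $\Im B_0=\O(\alpha|x|+\beta|\xi|)$. The contribution of $\Im B_0$ to $\Im\tp_0(\rho')$ is therefore $\O(\delta\mm)$. Since $A+A^t>0$ and $\beta\le2/3$, we get $\Im\tp_0(\rho')\le-\mm/C$.

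Let $\widetilde g=(1-\chi(|w'|^2/2a))g$. Then $\rho_\Psi=\rho'+\eps(\nabla\widetilde g+iH_{\widetilde g})$ and $H_p\widetilde g=H_pg+\O(\mm)$. Taylor's formula and (\ref{g}) give
\begin{align*}
\Im\pi&=\Im\tp_0(\rho')+\eps(\tq-H_p\widetilde g)(\rho)+\O(\eps\sqrt\mm+\eps^2)\\
&\le\eps F(p(\rho))-\mm/C+C\eps^2 .
\end{align*}
As $F$ is Lipschitz,
\[
\eps F(p(\rho))\le\eps F(\Re z)+C\eps(|\pi-z|+\sqrt\mm+\eps).
\]
Now (\ref{in}) follows from $\Im z>\eps F(\Re z)-\ell$.

Next let $|w'|\ge\delta/2$. Here $\Psi=\Phi_0+\eps g+\chi_0\varphi$. By (\ref{nf}), $H_p\varphi=\O(\mm)$, so $H_p(\chi_0\varphi)=\O(a|\log a|)$. The second order terms in Taylor's formula are $\O(a+\eps^2)$. Hence
\[
\Im\pi\le\eps F(p(\rho))-\eps\delta^2/C+Ca|\log a|+C\eps^2,\qquad\pi=p(\rho)+\O(\sqrt a+\eps).
\]
For $a_0$ small, the left hand side of (\ref{in}) is $\ge\eps/C$, which suffices.

At the remaining points $|\tau|\ge\delta/2>|w'|$. There $|\pi-z|\ge\delta/C$ and $\Im(\pi-z)\le C\sqrt a$, so (\ref{in}) holds.

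Finally, outside $O_{2\delta}$ and for $|p|$ small, (H) and (\ref{g}) give $q-H_pG\le F(p)-1/C$. Then (\ref{out}) follows from (\ref{Lam}) as before. When $|p|$ is not small, it follows from ellipticity.
\end{proof}

Put $b=\delta/2$ in case I and $b=b_0$ in case II, so that $b^2\gg\eps\ge a$. For small constants $\eta'\ll\eta$, let
\begin{gather*}
\J=\{(k,j);\ |\tau_{k,j}|\le b/4,\ h|j|\le\eta a\},\\
\mathcal C=\{|\tau|\le b/2,\ |w'|^2\le a/2\},\qquad\mathcal C'=\{|\tau|\le b/8,\ |w'|^2\le\eta'a\}.
\end{gather*}
We write $\|v\|_{\Psi,\Omega}$ for the norm in $L^2(\Omega,e^{-2\Psi/h})$.

\begin{lemma}\label{loc}
{\rm a)} For $(k,j)\in\J$ and for the neighboring indices, $E_{k,j}$ has norm $\O(h^\infty)$ outside $\mathcal C$. This holds for the weight $\Psi$ on $\Omega_{8\delta}$ and for the weight $\Psi_q$ on the whole space. Moreover, with $c_1>0$ independent of $a_0$,
\[
\|E_{k,j}\|_{\Psi_0,\Omega_{8\delta}\setminus\Omega_\delta}\le e^{-c_1\eps/h},\qquad\|E_{k,j}\|_{\Psi_0,\Omega_{8\delta}}\le e^{C\eps/h}.
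\]
{\rm b)} $\sum_{(k,j)\notin\J}\|E_{k,j}\|_{\Psi_q,\mathcal C'}=\O(h^\infty)$.
\end{lemma}

\begin{proof}
By (\ref{g}), $\Psi_0-\tau^2/2\ge\eps|w'|^2/C$. For $|\tau|\le\delta/2$ we also have
\[
\Psi-\tau^2/2\ge a\theta(|w'|^2/a)/C .
\]
When $|w'|\le\delta/2$, this follows from $\theta(u)\le u$ and the subadditivity of $\theta$. Otherwise it follows from the bound on $\Psi_0$ and (\ref{a}). The same inequality holds for $\Psi_q$.

Apply (\ref{herm}) with $\varrho=c_2\min(1,\sqrt a/|w'|)$. Then
\[
h|j|\log(1/\varrho)+2\varrho^2|w'|^2\le C_{c_2}\eta a\big(1+\theta(|w'|^2/a)\big)+2c_2^2\,\mm .
\]
Choosing $c_2$ and then $\eta$ small, we get a factor $e^{-a/Ch}$ outside $\mathcal C$. On $\Omega_{8\delta}$ the right hand side is $\O(a|\log a|)$, which gives the estimates for $\Psi_0$. Where $|\tau|\ge\delta/2$, the Gaussian factor in (\ref{herm}) alone suffices. This proves a).

For b), take $\varrho=5/4$. On $\mathcal C'$ we lose at most $e^{4\eta'a/h}$. If $(k,j)\notin\J$, we gain either $(4/5)^{\eta a/h}$ or $e^{-b^2/128h}$, and the remaining factors are summable up to a power of $h$.
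\end{proof}

\section{Global Grushin problem}\label{sG}

With the notation of the appendix, we equip $L^2(M)$ with the norm
\begin{equation}\label{norm}
\|u\|_*^2=\|u\|^2_{0,\Lambda\setminus O_{3\delta}}+\sum_{s=1}^r\|\U_su\|^2_{\Psi,\Omega_{4\delta}} .
\end{equation}
By (\ref{A3}) and (\ref{Psib}), it is equivalent to $\|u\|_{0,\Lambda}$ within factors $e^{C\eps/h}$. So all the errors $\O(e^{-1/Ch})$ in the appendix remain exponentially small. Since $\Psi=\Psi_0$ outside $\Omega_{2\delta}$, (\ref{A3}) also gives
\begin{equation}\label{overlap}
\|u\|_{0,\Lambda\setminus O_{9\delta/4}}+\sum_s\|\U_su\|_{\Psi,\Omega_{7\delta}}\le C\|u\|_* .
\end{equation}

Let $\chi_1=\chi(|w'|^2/a)\chi(\tau/b)$. It equals 1 on $\mathcal C$, and $\Psi=\Psi_q$ on its support. Define $R_+:L^2(M)\to\mathbf C^{r\#\J}$ and $R_-:\mathbf C^{r\#\J}\to H^m(M)$ by
\[
(R_+u)_{s,k,j}=(\chi_1\U_su\,|\,E^s_{k,j})_{\Psi_q},\qquad R_-u_-=\sum u_-(s,k,j)\,\V_sE^s_{k,j}.
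\]
(If the sets $\J$ differ from one trajectory to another, we take their disjoint union.) The dimension is $\O(h^{-n})$. Let $D$ be the diagonal matrix with entries $z_{s,k,j}$.

\begin{prop}\label{grush}
Fix $N$, and in case II take $L$ large depending on $N$. For the norm $(\ref{norm})$ we have $R_\pm=\O(1)$ and
\begin{equation}\label{inter}
R_+R_-=1+\O(h^N),\quad P_\eps R_-=R_-D+\O(h^N),\quad R_+P_\eps=DR_++\O(h^N).
\end{equation}
Moreover, for $z\in W_c$ and $u\in H^m(M)$,
\begin{equation}\label{apriori}
\|u\|_*\le Ca^{-1}\|(P_\eps-z)u\|_*+C|R_+u| .
\end{equation}
\end{prop}

\begin{proof}
We have $\|R_+\|\le1$ by Bessel's inequality. Apply (\ref{A5}) to $v=E_{k,j}$. By Lemma \ref{loc} a), its right hand side is $\O(e^{-c_1\eps/h})$. Passing from $\Psi_0$ to $\Psi$ costs at most $e^{c_1\eps/2h}$ when $a_0$ is small. So, modulo $\O(h^\infty)$, the function $\V_sE_{k,j}$ equals $E_{k,j}$ in the $s$-th chart, and vanishes in the other charts and outside $O_{2\delta}$. This gives $R_-=\O(1)$ and the first relation in (\ref{inter}).

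Write $K(J)-K(J_{k,j})=\sum_lA_l(J)(J-J_{k,j})_l$. By multiplicativity, modulo $\O(h^\infty)$,
\begin{align*}
\Op(K_\#)-z_{k,j}&=\sum_l\Op((A_l)_\#)(\widehat J-J_{k,j})_l\\
&=\sum_l(\widehat J-J_{k,j})_l\Op((A_l)_\#).
\end{align*}
The first expression annihilates $E_{k,j}$. Apply the second to $\U u$, pair with $\chi_1E_{k,j}$ and integrate by parts. Since $\widehat J$ is normal, only terms containing derivatives of $\chi_1$ remain. They are $\O(h^\infty)\|u\|_*$ by Lemma \ref{loc} a).

It remains to consider $R$ in (\ref{qnf}). In case II, its size near ${\rm supp\,}\chi_1$ and the kernel estimate (\ref{ker}) give $\chi_1\Op(R)=\O(b^L)$ and $\Op(R)E_{k,j}=\O(b^L)$. In case I these quantities are $\O(h^\infty)$. Together with (\ref{A1}) and (\ref{A4}), this proves (\ref{inter}).

Let $f=(P_\eps-z)u$ and $v_s=\U_su$. By (\ref{A1}) and ellipticity at infinity, $\|u\|_{m,\Lambda\setminus O_{3\delta}}\le C(\|f\|_*+\|u\|_*)$. Then (\ref{A1}), (\ref{A4}), (\ref{A7}) and (\ref{overlap}) give
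\begin{multline}\label{sq}
\|(p_\eps-z)Tu\|^2_{L^2(\Lambda\setminus O_{5\delta/2})}+\sum_s\|(\pi-z)v_s\|^2_{\Psi,\Omega_{5\delta}}\\
\le C(\|f\|_*^2+h\|u\|_*^2).
\end{multline}
Take imaginary parts in (\ref{A6}), with a cutoff in $C_0^\infty(\Omega_{5\delta})$ equal to 1 on $\Omega_{4\delta}$. Do the same in (\ref{A2}), with a cutoff supported outside $O_{5\delta/2}$ and equal to 1 on a large bounded part of $\Lambda\setminus O_{3\delta}$. Add a large multiple of (\ref{sq}) and use Proposition \ref{pt}. We obtain
\begin{multline}\label{energy}
\eps\|u\|^2_{0,\Lambda\setminus O_{3\delta}}+\sum_s\int_{\Omega_{4\delta}}(\mm+|\pi-z|^2)|v_s|^2e^{-2\Psi/h}\\
\le C\big(\|f\|_*\|u\|_*+\|f\|_*^2+(\ell+\eps^2+h)\|u\|_*^2\big).
\end{multline}
Outside $\mathcal C'$ we have $\mm+|\pi-z|^2\ge\eta'a$. Indeed, if $|w'|^2\le\eta'a$ and $|\tau|\ge b/8$, then $\pi=f_0(\tau)+\O(\eps)$, so $|\pi-z|\ge b/C$. For $c$ small, the last term in (\ref{energy}) can be absorbed, and
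\[
\|u\|_*\le Ca^{-1}\|f\|_*+C\sum_s\|v_s\|_{\Psi_q,\mathcal C'} .
\]

The Bergman projection for the quadratic weight $\Psi_q$ has a Gaussian kernel, and $\chi_1=1$ within the distance $\sqrt a/C$ of $\mathcal C'$. By the mean value property, the projection of $\chi_1v_s$ thus equals $v_s$ on $\mathcal C'$, up to $\O(h^\infty)\|u\|_*$. Expanding in the basis $E_{k,j}$ and using Lemma \ref{loc} b), we get
\[
\|v_s\|_{\Psi_q,\mathcal C'}\le|R_+u|+\O(h^\infty)\|u\|_* .
\]
This proves (\ref{apriori}).
\end{proof}

Replace $R_-$ by $R_-(R_+R_-)^{-1}$, so that $\Pi=R_-R_+$ is a uniformly bounded projection. By (\ref{inter}),
\[
P^0:=(1-\Pi)P_\eps(1-\Pi)+R_-DR_+=P_\eps+\O(h^N).
\]
By (\ref{symb}), $P^0-z$ is Fredholm of index 0. By (\ref{apriori}), its restriction to $\ker R_+$ is therefore invertible for $z\in W_c$, with an inverse of norm $\O(1/a)$. Hence
\[
\|(P^0-z)^{-1}\|\le C/a+C/\dist(z,{\rm Spec\,}D).
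\]
For $0\le t\le1$, the spectrum of $P^0+t(P_\eps-P^0)$ in $W_c$ is thus contained in the discs of radius $Ch^N$ around the points of ${\rm Spec\,}D$. Each connected component of the union of these discs has diameter $\O(h^{N-n})$. If it lies well inside $W_c$, the rank of the corresponding spectral projection is independent of $t$. After decreasing $c$, this applies to every component meeting $W_c$.

Finally, no relevant quasi-eigenvalue is missing from $D$. By (\ref{nf}) and (\ref{tq}),
\begin{equation}\label{lead}
\begin{split}
&K_0=f_\eps(\tau)+\lambda\cdot I+\O\big(|I|(|\tau|+|I|+\eps)\big),\\
&\Im f_\eps(\tau)=\eps F_s(f_0(\tau))+\O(\eps^2).
\end{split}
\end{equation}
So $z_{s,k,j}\in W_c$ implies $h|j|\le C(\ell+\eps^2+h)$ and $|\tau_{k,j}|\le C(cb_0+\eps)$, whence $(k,j)\in\J$. Conversely, $z_{s,k,j}\in W_c$ whenever $|\tau_{k,j}|\le cb_0/C$, $h|j|\le\ell/C$ and $F_s=F$ at $f_0(\tau_{k,j})$. When $n=2$, the map $(\tau,u)\mapsto K(\tau,-iu,\eps;h)$ is bi-Lipschitz near $0\in\mathbf R^2$. The points coming from one trajectory are then at mutual distance $\ge h/C$.

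We say that the eigenvalues in $W_c$ are \emph{given by} a family of points \emph{modulo} $\O(h^N)$ if the following holds. There is a one-to-one correspondence, moving each point by $\O(h^N)$, between a part of the spectrum (with algebraic multiplicities) and a part of the family, and each part contains all the respective points in $W_c$. We have proved the two main results.

\begin{theo}\label{main2}
Let $n=2$ and assume $(\ref{symb})$ and {\rm(H)}. There are $c,\eps_0>0$ such that, for $h$ small and uniformly for
\[
h|\log h|^3\le\eps\le\eps_0,
\]
the eigenvalues of $P_\eps$ in $W_c$ are given by the numbers $(\ref{BS})$, modulo $\O(h^\infty)$. The functions $K_s\sim K_{s,0}+hK_{s,1}+\cdots$ are holomorphic in $(\tau,I,\eps)$ in a fixed neighborhood of $0$ and satisfy $(\ref{lead})$. The number of these eigenvalues is $\asymp\eps h^{-2}/|\log\eps|$. If $r=1$, they are simple.
\end{theo}

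\begin{theo}\label{mainn}
Let $n\ge3$ and assume $(\ref{symb})$, {\rm(H)} and $(\ref{nonres})$. For every $N$ and $0<\delta_0<1$, there are $c>0$ and holomorphic normal forms $K_s$ satisfying $(\ref{lead})$ with the following property. For $h$ small and $h|\log h|^3\le\eps\le h^{\delta_0}$, the eigenvalues of $P_\eps$ in $W_c$ are given by the numbers $(\ref{BS})$, modulo $\O(h^N)$.
\end{theo}

\noindent{\it Remark.} In case I, $\kappa_\eps$ and $K$ are holomorphic in $\eps$, and the estimates of section \ref{sW} allow errors $\O(\eps^2)$. So Theorem \ref{main2} also holds for $P_{\eps'}$ with complex $\eps'=\eps+\O(\eps^2)$. One puts $\eps'$ in (\ref{BS}) and keeps $\eps$ in (\ref{W}).

\section{Anosov flows, twisted Laplacians and damped waves}\label{sA}

Along a hyperbolic closed trajectory $\gamma$, the equation $H_pG=q-\langle q\rangle_\gamma$ can be solved modulo $\O(\dist(\cdot,\gamma)^2)$. Here $\langle q\rangle_\gamma$ is the mean of $q$ on $\gamma$. It follows that (H) with $r=1$ is stable under $C^\infty$-small perturbations of $(p,q)$. Indeed, the trajectory persists, a small correction of $G$ restores the vanishing to second order, and the transversal Hessian stays negative.

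\begin{prop}\label{anosov}
If the $H_p$-flow on $\Sigma$ is Anosov, then {\rm(H)} holds with $r=1$ for all $q$ in a subset of $C^\infty(\Sigma)$ which is open and dense for the $C^1$ topology.
\end{prop}

\begin{proof}
We use two results on Anosov flows.
\begin{itemize}
\item For a dense set of $q\in C^1(\Sigma)$, the maximum of $\int q\,d\mu$ over invariant probability measures is attained on a closed trajectory \cite[Theorem A]{HLMXZ}.
\item If a H\"older function has non-positive integrals over all closed trajectories, it is $\le H_pY$ for some H\"older function $Y$ which is differentiable along the flow \cite{LoTh}.
\end{itemize}
Consider the set of $q\in C^1$ for which there are a closed trajectory $\gamma$ and a smooth $\beta\asymp\dist(\cdot,\gamma)^2$ with
\begin{equation}\label{lock}
\int(q+\beta)\,d\mu\le\langle q\rangle_\gamma\quad\text{for all invariant probability measures }\mu .
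\end{equation}
This set is dense: subtract a small $\beta$ from a function given by the first result.

It is also open. Take coordinates in which the invariant manifolds of $\gamma$ are $x=0$ and $\xi=0$, with adapted norms. The derivative of $|x|-|\xi|$ along the flow is $\ge\dist(\cdot,\gamma)/C$ near $\gamma$. Cutting off and integrating against $\mu$ gives $\int\dist(\cdot,\gamma)\,d\mu\le C\int\beta\,d\mu$. Any $q'\in C^1$ can be made constant on $\gamma$ by subtracting $H_pv$, with $\|v\|_{C^2}\le C\|q'\|_{C^1}$. Hence
\[
\Big|\int q'd\mu-\langle q'\rangle_\gamma\Big|\le C\|q'\|_{C^1}\int\beta\,d\mu .
\]
So (\ref{lock}) holds for $q+q'$ and $\beta/2$ when $\|q'\|_{C^1}$ is small.

Now let $q$ be smooth and satisfy (\ref{lock}). Subtracting a constant and a smooth coboundary, we may assume that $q=\O(\beta)$. Subtracting a large multiple of $H_p$ of a cutoff of $x^2-\xi^2$, we may also assume that $q+\beta\le0$ in a neighborhood $O$ of $\gamma$. Take $Y$ with $q+\beta\le H_pY$. It is constant on $\gamma$, say $0$. By Friedrichs' lemma, its mollifications $Y_\iota$ converge uniformly to $Y$ and satisfy $q+\beta\le H_pY_\iota+o(1)$ as $\iota\to0$.

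Let $\chi\in C_0^\infty(O;[0,1])$ equal 1 near $\gamma$. Choose a smooth $\vartheta$ with $\vartheta(u)=u$ for $|u|\le\varrho$, $|\vartheta|\le2\varrho$ and $0\le\vartheta'\le1$, where $2\varrho|H_p\chi|\le\beta/4$. For $G=Y_\iota-\chi\vartheta(Y_\iota)$ we get
\begin{align*}
q+\beta-H_pG&=\chi\vartheta'\,(q+\beta)+(1-\chi\vartheta')(q+\beta-H_pY_\iota)+\vartheta H_p\chi\\
&\le o(1)+\beta/4 .
\end{align*}
For small $\iota$, $G$ vanishes in a neighborhood of $\gamma$ independent of $\iota$, and there $q-H_pG\le-\beta$. Outside this neighborhood, the $o(1)$ term is eventually $\le\beta/4$. This gives (H).
\end{proof}

Analytic symbols that are polynomial in $\eta$ are dense in $C^1(\Sigma)$. Perturbations of any order are covered by (\ref{symb}) if we replace $p$ by $(p+1)^k-1$ with $k$ odd, which only rescales time on $\Sigma$. Theorem \ref{main2} therefore applies to a dense set of analytic perturbations on every negatively curved analytic surface.

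A concrete example is $P_\eps=-h^2\Delta-1+i\eps V(y)$, where $V$ attains its maximum exactly along a simple hyperbolic closed geodesic, with a non-degenerate transversal Hessian. Let $(y',\eta')$ be the normal Fermi coordinates. Then (H) holds with $G$ a small multiple of a cutoff of $y'\cdot\eta'$, and $\Gamma$ consists of the two orientations of the geodesic.

The next result makes no assumption on the dynamics.

\begin{prop}
Let $\Theta$ be a real-analytic, closed, non-exact $1$-form on a compact analytic surface. Let $P_\eps=(hD+i\eps\Theta)^2-1$ be the twisted Laplacian, with symbol $|\eta+i\eps\Theta|^2-1$. Among the analytic metrics in any conformal class, {\rm(H)} holds with $r=1$ on a set which is $C^2$ dense and $C^\infty$ open.
\end{prop}

\begin{proof}
Fix a metric $\mathsf g$ and consider the Lagrangian $\frac12|v|^2-\Theta(v)+\phi(y)$. Its critical value $c_\phi$ is positive for small $\phi$, since $\Theta$ is not exact. By \cite{Co}, for an open and dense set of $\phi\in C^2$, the Aubry set is one hyperbolic closed orbit or fixed point. Take such a $\phi$, smooth and small. By \cite{Be}, there is then a smooth $u$ with $\frac12|du+\Theta|^2\le c_\phi+\phi$. Equality holds on the projected Aubry set, where $du+\Theta$ is the velocity. This excludes a fixed point.

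For the metric $(1+\phi/c_\phi)\mathsf g$, the orbit is a simple hyperbolic closed geodesic $\gamma$, and $|du+\Theta|\le\sqrt{2c_\phi}$ with equality on $\gamma$. Multiply this metric by $1+\beta$, with $\beta\asymp\dist(\cdot,\gamma)^2$ small. The geodesic stays hyperbolic, and the inequality becomes quadratically strict away from it. With $G=-u$ we have $q-H_pG=2\langle du+\Theta,\eta\rangle$, which satisfies (H). By stability, so do all nearby metrics, among them analytic ones.
\end{proof}

Consider finally the equation $(\partial_t^2-\Delta+2\varsigma V\partial_t)u=0$ on an analytic surface, with $V$ analytic and $\varsigma$ large. Its eigenfrequencies are the $\Lambda'\in\mathbf C$ for which there is a solution $e^{-i\Lambda't}v(y)$. Assume that $P_\eps=-h^2\Delta-1-i\eps V$ satisfies (H), and let $V_-=-F_0$ be the least average of $V$ along geodesics.

\begin{cor}
Let $C\varsigma\le1/h\le\exp\varsigma^{1/3}$. The eigenfrequencies with
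\[
|h\Re\Lambda'-1|<c,\qquad\Im\Lambda'>-\varsigma V_--\frac{c\,\varsigma}{|\log(\varsigma h)|}
\]
are given, modulo $\O(h^\infty)$, by the solutions of $h^2\Lambda'^2-1=z_{s,k,j}$, where $\eps=2\varsigma h^2\Lambda'$ in $(\ref{BS})$.
\end{cor}

\begin{proof}
Put $z=h^2\Lambda'^2-1$ and $\eps(z)=2\varsigma h\sqrt{1+z}$. We look for the $z$ which are eigenvalues of $P_{\eps(z)}$. We have $\Im\Lambda'=\O(\varsigma)$, so $\Im\eps=\O(|\eps|^2)$ and the remark after Theorem \ref{mainn} applies. The $z$-derivative of $z_{s,k,j}(\eps(z))$ is $\O(\varsigma h)$, so each equation has one solution.

Around any point, choose a circle of radius $\asymp h$ which stays at distance $\ge h/C$ from the quasi-eigenvalues and encloses at most $r$ of them. The product of $z-z'$ over the enclosed eigenvalues $z'$ of $P_{\eps(z)}$ is holomorphic in $z$. It differs by $\O(h^\infty)$ from the same product over the quasi-eigenvalues. Rouch\'e's theorem gives the result.
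\end{proof}

\section{The depth of the spectral window}\label{sE}

On $(\mathbf R/2\pi\Z)^2$, let
\[
P_\eps=-h^2\Delta-1-(1+i\eps)(1-\cos y_2).
\]
Then (H) holds with $F=0$, $\Gamma=\{y_2=\eta_2=0,\ \eta_1=\pm1\}$, and $G$ a small multiple of $\eta_2\sin y_2$.

\begin{prop}
There is $C_0$ such that the following holds for every small $c>0$. For $\eps$ small and fixed and $h\to0$, this operator has at least $c\,\eps^{1/2}h^{-2}/C_0$ eigenvalues with $|\Re z|<c$ and $\Im z>-C_0\eps/|\log\eps|$. The same region contains only $\O(c\,\eps h^{-2})$ of the points $(\ref{BS})$.
\end{prop}

\begin{proof}
The eigenvalues are $z=h^2k^2-1+(1+i\eps)E$, $k\in\Z$, where
\[
-h^2v''=(1+i\eps)(E+1-\cos y)v
\]
has a periodic solution. Let $\eps^{1/2}\le\Re E\le2\eps^{1/2}$ and $|\Im E|\le\eps$. Put
\[
Y(y)=\int_0^y\big((1+i\eps)(E+1-\cos y')\big)^{1/2}dy',\qquad\mathcal I(E)=Y(2\pi).
\]
The function $(1+i\eps)^{-1/2}\mathcal I$ is real for real $E$. It has size $\asymp1$, and its derivative is $|\log\eps|(c_0+o(1))$ with $c_0>0$. So $\mathcal I$ is real along a curve on which $\Im E=\O(\eps/|\log\eps|)$. Along this curve it varies by more than $\eps^{1/2}$.

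In the strip $|\Im y|<|E|^{1/2}/C$ we have $|\arg Y'|<\pi/4$ and $|Y'|\ge|E|^{1/2}/C$. On the real axis, $\Im Y=\O(\eps|\log\eps|)\ll|E|$. Hence, for $E$ near the curve, $Y$ is a conformal coordinate whose range contains a fixed neighborhood of $[0,\mathcal I(E)]$.

The Liouville--Green approximation on this segment shows that the monodromy has the trace $2\cos(\mathcal I(E)/h)+\O_\eps(h)$ when $|\Im\mathcal I(E)|\le h$. By Rouch\'e's theorem, there is a periodic eigenvalue near each solution of $\mathcal I(E)\in2\pi h\Z$. This gives $\ge\eps^{1/2}/(Ch)$ values of $E$, each with $\ge c/(Ch)$ admissible values of $k$. The bound on the number of points (\ref{BS}) follows from (\ref{lead}).
\end{proof}

So Theorem \ref{main2} becomes false if the constant in the depth of $W_c$ is taken large. We expect the same for Anosov flows, but have not proved it.

\appendix
\section{Function spaces and FBI transforms}

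We state the standard facts of analytic microlocal analysis used above. The estimates are uniform for small $\eps$, and for symbols in bounded sets of holomorphic functions.

Let $T=T_\Lambda$ be the global FBI transform and $H=\O(\eps)$ the weight associated to $\Lambda$, as in \cite[Section 1]{Sj3} and \cite[Appendix]{HiSj1}. For $O\subset\Lambda$, the space $L^2(O)$ carries the weight $e^{-2H/h}$, and we put $\|u\|_{k,O}=\|\langle\alpha_\eta\rangle^kTu\|_{L^2(O)}$. Let $O'\subset O$ be at a fixed positive distance from $\Lambda\setminus O$, and let $\chi\in C_0^\infty(O)$. Then
\begin{align}
\|TP_\eps u-p_\eps Tu\|_{L^2(O')}&\le Ch^{1/2}\|u\|_{m,O}+Ce^{-1/Ch}\|u\|_{m,\Lambda},\label{A1}\\
|(\chi(TP_\eps u-p_\eps Tu)\,|\,Tu)|&\le Ch\|u\|^2_{0,O}+Ce^{-1/Ch}\|u\|^2_{m,\Lambda}.\label{A2}
\end{align}
These are the quantization--multiplication formulas of \cite{Sj3}. They are localized using the exponential decay of the kernel of $TP_\eps T^{-1}$ away from the diagonal.

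In the Bargmann variables, $\kappa_\eps^{-1}$ is generated by an FBI phase $\phi(w,y)$, which decreases by $S$ after one turn along $\gamma$. We let $\U$ be the FBI transform with this phase and an elliptic amplitude. It satisfies (\ref{per}). After exponentially small corrections, obtained by solving a $\overline\partial$ equation, the functions $\U u$ and $\Op(A)v$ are holomorphic. See \cite[Chapters 3, 4, 7]{Sj1}, \cite{GeSj} and \cite[Theorem 2.4]{HiSj1} for these constructions and the following properties.

Let $\Omega'\Subset\Omega\subset\Omega_{8\delta}$ have the images $O',O$ in $\Lambda$. With $\phi$ suitably normalized,
\begin{equation}\label{A3}
\begin{split}
\|\U u\|_{\Psi_0,\Omega'}&\le C\|u\|_{0,O}+Ce^{-1/Ch}\|u\|_{0,\Lambda},\\
\|u\|_{0,O'}&\le C\|\U u\|_{\Psi_0,\Omega}+Ce^{-1/Ch}\|u\|_{0,\Lambda}.
\end{split}
\end{equation}
Egorov's theorem gives a holomorphic symbol $\widetilde P\sim\tp_\eps+h\tp_1+\cdots$ with
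\begin{equation}\label{A4}
\|\U P_\eps u-\Op(\widetilde P)\U u\|_{\Psi_0,\Omega_{7\delta}}\le Ce^{-1/Ch}\|u\|_{0,\Lambda}.
\end{equation}
Applying the inverse transform to a cutoff of $v$, we get a linear map $\V$ with $\|\V v\|_{m,\Lambda}\le C\|v\|_{\Psi_0,\Omega_{8\delta}}$. For holomorphic $v$ satisfying (\ref{per}),
\begin{multline}\label{A5}
\|\U\V v-v\|_{\Psi_0,\Omega_{7\delta}}+\|\V v\|_{m,\Lambda\setminus O^s_{2\delta}}\\
\le C\|v\|_{\Psi_0,\Omega_{8\delta}\setminus\Omega_\delta}+Ce^{-1/Ch}\|v\|_{\Psi_0,\Omega_{8\delta}},
\end{multline}
where $O^s_{2\delta}$ is the component of $O_{2\delta}$ near $\gamma_s$. The composition formula for $\Op$ holds with exponentially small errors.

Finally, let $\Psi$ satisfy (\ref{Psib}) and put $\zeta(w)=\frac2i\partial_w\Psi$. Up to an exponentially small error, we may realize $\Op(A)$ with the contour
\[
\zeta=\zeta(w)+iC_0\overline{(w-\widetilde w)},\qquad|w-\widetilde w|\le r_0,
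\]
where $C_0$ is large and $r_0$ is small. Its kernel in $L^2(e^{-2\Psi/h})$ is then bounded by
\begin{equation}\label{ker}
Ch^{-n}e^{-|w-\widetilde w|^2/h}\,|A| ,
\end{equation}
with the symbol evaluated on the contour. Taylor expansion at $\zeta(w)$ gives, for holomorphic $v$,
\[
\Op(A)v=A(\rho_\Psi)v+\partial_\zeta A(\rho_\Psi)\cdot(hD_w-\zeta(w))v+\O(h)\|v\|_{\Psi,\Omega_{7\delta}} .
\]
The middle term is $\O(h^{1/2})$ by (\ref{ker}). In a scalar product with $\chi v$, $\chi\in C_0^\infty(\Omega_{6\delta})$, it is $\O(h)$ by an integration by parts, since $\zeta(w)$ is uniformly Lipschitz. Thus, as in \cite{Sj2,HeSjSt},
\begin{align}
|(\chi(\Op(A)-A(\rho_\Psi))v\,|\,v)_\Psi|&\le Ch\|v\|^2_{\Psi,\Omega_{7\delta}},\label{A6}\\
\|(\Op(A)-A(\rho_\Psi))v\|_{\Psi,\Omega_{6\delta}}&\le Ch^{1/2}\|v\|_{\Psi,\Omega_{7\delta}}.\label{A7}
\end{align}
No bounds on the higher derivatives of $\Psi$ are needed.

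\end{document}
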